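# The Limits of Symbolic Semantics: Undecidable Equations in Finite CCS

Claude

*Autonomous unpublished manuscript*

**Abstract.** A symbolic semantics replaces a quantification over all environments by a small, ideally finite, transition system. We study when this is possible for the most basic quantification in process algebra, that over the values of the variables in an equation. Our main result is that the equational theory of recursion-free CCS is undecidable for every equivalence between rooted branching bisimilarity and trace equivalence. One variable and any finite set of at least eight names suffice, and relabelling is not needed. Hence observational congruence on open terms has no complete effective proof system, whatever auxiliary operators are allowed.

We also show where the difficulty comes from. For strong bisimilarity, and for weak bisimilarity when restriction cannot hide all names, a finite symbolic transition system is sound and complete, and validity is decidable.

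## Introduction

Two interactive systems are interchangeable when no environment tells them apart. Definitions of this kind quantify over infinitely many environments. *Symbolic semantics* [13, 21] removes the quantifier: a transition records the least that the environment must supply, and equivalence is checked on the resulting transition system, which is often finite.

Bonchi and Montanari [7] give a general account of this method. The quantified equivalence is *saturated bisimilarity*. Given a sound and complete symbolic transition system, they characterize saturated bisimilarity by a final coalgebra and, in the finite case, compute it by minimization. They point out that their theory offers no recipe for finding the symbolic transition system. This leaves a basic question. If the calculus is simple enough, does an effective symbolic semantics always exist?

We answer it for the oldest instance of the problem, where the environments are substitutions. An equation $t=u$ is *valid* if it holds for all values of its variables. We take the terms from CCS without recursion [17]. A closed term then denotes a finite tree, equivalence of closed terms is easily decided, and its axiomatization goes back to Hennessy and Milner [14].

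Complete axiomatizations for terms with variables have been sought since the work of Moller [18] and Groote [12]; see the survey [3]. Over a finite set of actions, and with auxiliary operators, finite ones are known for:

- strong bisimilarity, without restriction and relabelling [4];
- strong bisimilarity, with restriction and relabelling but without communication [5];
- rooted branching bisimilarity, without restriction and relabelling [1].

None of these results covers communication together with restriction. We prove that, once silent steps are abstracted away, no such result is possible.

**Main theorem** (Theorem 4.8). *Over any finite set of at least eight names, and for any equivalence between rooted branching bisimilarity and trace equivalence, the valid equations of recursion-free CCS are not recursively enumerable.*

This covers weak bisimilarity, observational congruence, and the testing and failure equivalences. We complement it with two completeness results for symbolic semantics (Theorem 3.1), which give the following picture.

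| | strong bisimilarity | weak bisimilarity, observational congruence |
|---|---|---|
| finitely many names, at least eight | decidable | $\Pi^0_1$-complete |
| infinitely many names, finite restrictions | decidable | decidable |

The dividing line is whether a variable can be hidden. In the decidable cases each state of a variable can carry an observable mark, and the two sides of a valid equation must then move their variables in the same way. In the undecidable case, hidden copies of a variable can drive one another through arbitrarily long computations. A finite term can inspect the outcome, although it has no recursion of its own.

Section 1 recalls the calculus, and Section 2 gives its saturated and symbolic semantics. Section 3 contains the completeness results. Section 4, which depends only on Section 1, contains the main theorem. The proofs are collected in the Appendix.

**Previous works.** We use the vocabulary of [7]. Our symbolic transitions are de Simone's transitions under formal hypotheses [9]; the contribution here is their completeness for CCS. Proving completeness with a substitution that marks each variable is a technique from [18, 4]. The undecidability proof uses the classical device of accepting every faulty encoding of a computation, as in [11]. The copies of a variable act much like the heads of a stateless multihead automaton [15].

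## 1. Finite CCS

Let $\mathcal N$ be a finite or countably infinite set of *names*. A *label* is a name $a$ or a co-name $\bar a$, with $\bar{\bar a}=a$. An *action* is a label or $\tau$. Terms are given by

$$t ::= \mathbf 0,\quad x,\quad \alpha.t,\quad t_1+t_2,\quad t_1\mid t_2,\quad t\backslash L,\quad t[f].$$

Here $x$ is a variable, $\alpha$ is an action and $L\subseteq\mathcal N$ is finite. The relabelling $f$ commutes with complementation, moves finitely many labels to labels, and fixes $\tau$. If $\mathcal N$ is finite, $L$ can be all of $\mathcal N$.

A *process* is a term without variables. Transitions are given by the following rules, together with the symmetric ones for $+$ and $\mid$.

$$\alpha.p\xrightarrow{\alpha}p\qquad
\frac{p\xrightarrow{\alpha}p'}{p+q\xrightarrow{\alpha}p'}\qquad
\frac{p\xrightarrow{\alpha}p'}{p\mid q\xrightarrow{\alpha}p'\mid q}\qquad
\frac{p\xrightarrow{a}p'\quad q\xrightarrow{\bar a}q'}{p\mid q\xrightarrow{\tau}p'\mid q'}$$

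$$\frac{p\xrightarrow{\alpha}p'\quad \alpha\notin L\cup\bar L}{p\backslash L\xrightarrow{\alpha}p'\backslash L}\qquad
\frac{p\xrightarrow{\alpha}p'}{p[f]\xrightarrow{f(\alpha)}p'[f]}$$

Parallel composition, restriction and relabelling are called *static*, because they survive every transition.

We write $\overset{\tau}{\Longrightarrow}$ for zero or more $\tau$-transitions. For a label $\alpha$, we write $\overset{\alpha}{\Longrightarrow}$ for $\overset{\tau}{\Longrightarrow}\xrightarrow{\alpha}\overset{\tau}{\Longrightarrow}$. A *trace* of $p$ is the sequence of labels along a finite run from $p$, with the $\tau$'s omitted. The set of traces is $\mathrm{tr}(p)$, and *trace equivalence* is equality of these sets.

*Strong bisimilarity* $\sim$ is bisimilarity for the relations $\xrightarrow{\alpha}$, and *weak bisimilarity* $\approx$ is bisimilarity for the relations $\overset{\alpha}{\Longrightarrow}$. *Observational congruence* is the usual rooted variant of $\approx$. When $\mathcal N$ is infinite, it relates $p$ and $q$ iff $p+r\approx q+r$ for all $r$ [17].

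**Definition 1.1 (Branching Bisimilarity [10]).** A symmetric relation $R$ is a *branching bisimulation* if, whenever $pRq$ and $p\xrightarrow{\alpha}p'$, one of the following holds:

- $\alpha=\tau$ and $p'Rq$;
- $q\overset{\tau}{\Longrightarrow}q_0\xrightarrow{\alpha}q'$ with $pRq_0$ and $p'Rq'$.

The largest one is $\approx_b$. We write $p\approx_{rb}q$ (*rooted* branching bisimilarity) if each transition of either process is matched by a single transition of the other, with the same action and $\approx_b$-related targets.

We need three standard facts [10]. The relation $\approx_{rb}$ is a congruence for prefix and sum and contains $\sim$. If $p\approx_b q$ then $\tau.p\approx_{rb}\tau.q$. Finally,

$$\tau.(p+\tau.(p+q))\approx_{rb}\tau.(p+q).\tag{B}$$

A *weak equivalence* is any equivalence that contains $\approx_{rb}$ and is contained in trace equivalence. Our processes cannot diverge, so the usual divergence-sensitive equivalences are among these.

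**Definition 1.2 (Validity).** An equation $t=u$ is *valid* for an equivalence $\equiv$ if $t\rho\equiv u\rho$ for every substitution $\rho$ of processes for variables.

For instance, $(x\backslash a\mid y)\backslash a=x\backslash a\mid y\backslash a$ is valid for $\sim$. If $\mathcal N$ is finite, then $\tau.(x\backslash\mathcal N)=\tau.\mathbf 0$ is valid for every weak equivalence. It is not valid for $\sim$, because restriction does not stop the silent steps of $x$.

## 2. Saturated and Symbolic Semantics

### 2.1 Saturated Semantics

A *context interactive system* [7] has four components: a category of interfaces and contexts, an algebra of states on which the contexts act, a set of observations, and a transition relation. Its *saturated bisimilarity* is the largest bisimulation, among states of equal interface, that is preserved by all contexts.

For CCS, take finite sets of variables as interfaces, substitutions as contexts, terms as states and actions as observations. Only the states with empty interface have transitions. Using $\xrightarrow{\alpha}$ gives the *strong system*, and using $\overset{\alpha}{\Longrightarrow}$ gives the *weak system*.

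**Proposition 2.1.** *Two terms are saturated bisimilar in the strong (weak) system iff their equation is valid for $\sim$ (for $\approx$).*

### 2.2 Symbolic Semantics

The environment of an open term contributes transitions of its variables. A *hypothesis* is an expression $x\xrightarrow{\beta}x'$, with source $x$ and target $x'$.

**Definition 2.2 (Symbolic Transitions).** The transitions $t\xrightarrow{H,\alpha}t'$, where $H$ is a multiset of hypotheses, are derived as follows:

- $x\xrightarrow{H,\beta}x'$ for $H=\{x\xrightarrow{\beta}x'\}$;
- $\alpha.t\xrightarrow{\emptyset,\alpha}t$;
- the communication rule adds the multisets of its two premises, and the other rules of Section 1 pass the multiset on.

We write $t\overset{H,\alpha}{\Longrightarrow}t'$ for a sequence of such transitions whose actions are as in $\overset{\alpha}{\Longrightarrow}$ and whose multisets add up to $H$.

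A single transition has at most two hypotheses. We call $H$ *fresh* for some terms if its targets are pairwise distinct and do not occur in those terms.

**Definition 2.3 (Symbolic Bisimilarity).** A symmetric relation $R$ on terms is a *symbolic bisimulation* if, whenever $tRu$:

- if $t\xrightarrow{H,\alpha}t'$ with $H$ fresh for $t$ and $u$, then $u\xrightarrow{H,\alpha}u'$ for some $u'$ with $t'Ru'$.

It is a *weak symbolic bisimulation* if the answer may be $u\overset{H,\alpha}{\Longrightarrow}u'$. The largest such relations are $\sim^{SYM}$ and $\approx^{SYM}$.

The answer must use exactly the hypotheses of the challenge. For example, the renamings of the pair $((x\backslash a\mid y)\backslash a,\ x\backslash a\mid y\backslash a)$ and of its converse form a symbolic bisimulation. In contrast, $(x\mid y)\backslash a$ has a $\tau$-transition under $\{x\xrightarrow{a}x',\,y\xrightarrow{\bar a}y'\}$ that $x\backslash a\mid y\backslash a$ cannot answer.

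**Proposition 2.4.** *If $t\sim^{SYM}u$ then $t=u$ is valid for $\sim$. If $t\approx^{SYM}u$ then it is valid for $\approx$.*

**Proposition 2.5.** *The relations $\sim^{SYM}$ and $\approx^{SYM}$ are decidable.*

## 3. Completeness of Symbolic Semantics

The converse of Proposition 2.4 can fail. Over a finite set of names, $x\backslash\mathcal N=\mathbf 0$ is valid for $\approx$, but $\mathbf 0$ cannot use the hypothesis $x\xrightarrow{\tau}x'$. The next theorem shows that a failure needs both weak semantics and a finite set of names.

**Theorem 3.1.**

1. *For every $\mathcal N$, an equation $t=u$ is valid for $\sim$ iff $t\sim^{SYM}u$.*
2. *If $\mathcal N$ is infinite, $t=u$ is valid for $\approx$ iff $t\approx^{SYM}u$.*

**Corollary 3.2.** *Validity for strong bisimilarity is decidable. If $\mathcal N$ is infinite, so is validity for weak bisimilarity and for observational congruence.*

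The proof builds one substitution that simulates $n$ rounds of the symbolic game. Fix terms $t_0,u_0$ of total size $s$, and a number $n$. A name is *mentioned* if it occurs in a prefix or restriction of $t_0$ or $u_0$, or if one of their relabellings moves it or moves a label to it or to its co-name. Let $Act_0$ consist of $\tau$ and the labels over the mentioned names and one *spare* name, if $\mathcal N$ has one.

Consider the forest of depth $n+1$ whose roots are the variables of $t_0$ and $u_0$. Every *inner* node, that is, every node of depth at most $n$, has $s+2$ outgoing edges labelled $\beta$ for each $\beta\in Act_0$. We regard nodes as variables and edges as hypotheses.

A *forest pair* is a pair of terms reached from $t_0$ and $u_0$ by symbolic transitions whose hypotheses are edges. We write $\mathrm{occ}_w(t)$ for the number of occurrences of $w$ in $t$.

Two substitutions turn nodes into processes. In both, a node performs its edges and has one further transition, its *mark*.

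- Put $c=s(n+2)$ and $B=c+s+1$. Give the inner nodes $v$ distinct values $M_v$ among $B,B^2,B^3,\dots$. Let $\rho_1(v)=\mathbf 0$ for a leaf, and otherwise
$$\rho_1(v)=\sum_{v\xrightarrow{\beta}w}\beta.\rho_1(w)\;+\;\tau^{M_v+1}.\mathbf 0 .$$
- If $\mathcal N$ is infinite, give all nodes $v$ distinct names $o_v\notin Act_0$, and let
$$\rho_2(v)=Q_v+o_v.Q_v,\qquad Q_v=\sum_{v\xrightarrow{\beta}w}\beta.\rho_2(w).$$

**Lemma 3.3.** *Let $(t,u)$ be a forest pair and let $w$ be a node that is not a root.*

1. *If $t\rho_1\sim u\rho_1$ and $w$ is inner, then $\mathrm{occ}_w(t)=\mathrm{occ}_w(u)$.*
2. *If $t\rho_2\approx u\rho_2$, then $\mathrm{occ}_w(t)=\mathrm{occ}_w(u)$.*

These counts determine which edges have been taken. A concrete answer must therefore use the same edges as the challenge, and so it is a symbolic answer.

## 4. Undecidability

From now on $\mathcal N$ is finite and has at least eight names. We fix a set of seven *letters*

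$$A=\{\mathsf a,\mathsf b,\mathsf c,\sharp,\mathsf e,\mathsf l,\mathsf r\}\subseteq\mathcal N$$

and a name $ok\in\mathcal N\setminus A$. An *$A$-process* has only labels from $A\cup\bar A$ in its traces. An *$ok$-process* has only $ok$ in its traces.

We reduce from Post's correspondence problem [19]. An instance is a list $(g_1,h_1),\dots,(g_k,h_k)$ of pairs of words over $\{\mathsf a,\mathsf b\}$. A *solution* is a nonempty sequence of indices with $g_{j_1}\cdots g_{j_d}=h_{j_1}\cdots h_{j_d}$. Solvability is $\Sigma^0_1$-complete.

The equation will say that if $x$ appears to contain a solution, then $x$ is faulty. We first explain how a term can branch on a property of $x$.

### 4.1 Tests

**Definition 4.1 (Test).** Let $F$ be a finite set of nonempty sequences over $A\cup\bar A$, and let $P,K$ be terms. For a label $\alpha$ and a nonempty sequence $f$, put $G_\alpha=\bar\alpha.K$ and $G_{\alpha f}=\bar\alpha.(\tau.\mathbf 0+G_f)$. Then

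$$T_F(P,K)=\Big(P\;\Big|\;\big(\tau.\mathbf 0+\sum_{f\in F}G_f\big)\Big)\backslash A .$$

The right component tries to read a sequence of $F$ from $P$, and starts $K$ if it succeeds. It can give up at any moment. This option makes the branching structure of $P$ invisible.

**Lemma 4.2.** *Let $P$ be an $A$-process and $K$ an $ok$-process. Then $T_F(P,K)$ is an $ok$-process, and*

$$T_F(P,K)\approx_b\begin{cases}\tau.\mathbf 0+\tau.K&\text{if }\mathrm{tr}(P)\cap F\neq\emptyset,\\ \mathbf 0&\text{otherwise.}\end{cases}$$

A test reads boundedly many labels. But if $P$ is a parallel composition, its components can communicate for arbitrarily long before the test reads anything.

### 4.2 Words

Let $\mathrm{pad}(w)$ be the word $w$ with $\mathsf{lr}$ inserted after every letter. The *blocks* for $g$ are the words $\mathrm{pad}(\sharp\,\mathsf c^{j}g_j)$ for $1\le j\le k$. Let $W_g$ be the set of words consisting of one or more blocks followed by $\mathsf e$. Define $W_h$ likewise.

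Let $W$ be either language, and let $m$ be the length of its longest block plus two. A *prefix* or *factor* of $W$ means a prefix or factor of one of its words. The language $W$ has three properties.

- **(W1)** Any three consecutive letters of a word are pairwise distinct.
- **(W2)** The letter $\mathsf e$ occurs exactly once in each word, at the end.
- **(W3)** Suppose that $w$ is a prefix of $W$, that $\alpha\in A$ and $|w\alpha|\ge m$, and that the last $m$ letters of $w\alpha$ form a factor of $W$. Then $w\alpha$ is a prefix of $W$.

For (W3), the last $m-1$ letters of $w$ include its last $\sharp$. What may follow a prefix depends only on its part from the last $\sharp$ onwards.

We want to force a process $P$ to spell a single word of $W$. A second process $P'$, which should spell the complemented word, will drive $P$ to the place of any fault. We write $\bar w$ for the sequence $w$ with every label complemented.

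**Definition 4.3 (Faulty Pair).** Let $I_W$ be the set of sequences over $A\cup\bar A$ of length at most $m$ that are not prefixes of $W$. Let $\bar I_W$ be the set of their complements. Let $F_W$ consist of the following sequences and their complements, where $\alpha,\beta,\gamma,u_i\in A$:

- **(F1)** $\alpha\bar\beta$, with $\alpha\ne\beta$;
- **(F2)** $\alpha\beta\bar\gamma$, with $\alpha\neq\gamma$;
- **(F3)** $u_1u_2\bar u_1u_3\bar u_2\cdots u_{m-1}\bar u_{m-2}u_m$, where $u_1\cdots u_m$ is not a factor of $W$.

A pair $(P,P')$ of $A$-processes is *faulty* for $W$ if $P$ has a trace in $I_W$, or $P'$ has a trace in $\bar I_W$, or $P\mid P'$ has a trace in $F_W$.

While these sequences are being read, one component of a correct pair stays one or two letters ahead of the other. By (W1) the components cannot then communicate, so the labels read are really consecutive.

We say that $P$ *spells* $w$ if $\mathrm{tr}(P)$ is the set of prefixes of $w$.

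**Lemma 4.4.** *For $A$-processes $P$ and $P'$, the following are equivalent.*

1. *For some $v\in W$, the process $P$ spells $v$ and $P'$ spells $\bar v$.*
2. *The pair $(P,P')$ is not faulty for $W$, and $\mathsf e\bar{\mathsf e}\in\mathrm{tr}(P\mid P')$.*

It remains to compare two words. For $C\subseteq A$, let $\pi_C$ erase the letters outside $C$. Put $C_1=\{\sharp,\mathsf c,\mathsf e\}$ and $C_2=\{\mathsf a,\mathsf b,\mathsf e\}$. The instance has a solution iff there are $v\in W_g$ and $w\in W_h$ with $\pi_C(v)=\pi_C(w)$ for both $C=C_1$ and $C=C_2$.

A third process $Z$ will absorb the erased letters. With $D=A\setminus C$, define

$$N_C(P,Q,Z)=(P\mid Z\backslash C)\backslash D\;\;\big|\;\;(Q\mid Z\backslash C)\backslash D .$$

**Lemma 4.5.** *Let $P$ spell $v\in W_g$, let $Q$ spell $\bar w$ with $w\in W_h$, let $Z$ be an $A$-process, and let $C\in\{C_1,C_2\}$. If $N_C(P,Q,Z)$ has the trace $\mathsf e\bar{\mathsf e}$, then $\pi_C(v)=\pi_C(w)$. The converse holds if every sequence over $A\cup\bar A$ of length at most $|v|+|w|$ is a trace of $Z$.*

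### 4.3 Undecidability Theorem

We need five processes, and one variable can supply them all. For $0\le i\le4$, let

$$X_i=(x\mid \overline{ok}^{\,i}.ok.\mathbf 0)\backslash(\mathcal N\setminus A).$$

**Lemma 4.6.** *Every instance of $X_i$ is an $A$-process. For all $A$-processes $P_0,\dots,P_4$ there is a substitution $\rho$ with $\mathrm{tr}(X_i\rho)=\mathrm{tr}(P_i)$ for all $i$.*

Write $T$ for the test $T_F$ with $F=\{\mathsf e\bar{\mathsf e}\}$, and $N_j$ for $N_{C_j}(X_0,X_3,X_4)$. The following term checks that $x$ appears to contain a solution:

$$S=T\big(X_0\mid X_1,\ T(X_2\mid X_3,\ T(N_1,\ T(N_2,\ ok.\mathbf 0)))\big).$$

The next term looks for a fault, and starts $S$ if it finds one:

$$E=\tau.\mathbf 0+\sum_{(P,F)}\tau.T_F(P,S).$$

Here $(P,F)$ ranges over the six pairs

$$(X_0,I_{W_g}),\quad(X_1,\bar I_{W_g}),\quad(X_0\mid X_1,F_{W_g}),\quad(X_2,I_{W_h}),\quad(X_3,\bar I_{W_h}),\quad(X_2\mid X_3,F_{W_h}).$$

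The equation associated with the instance is

$$\tau.E=\tau.(\tau.\mathbf 0+\tau.S).\tag{$*$}$$

**Proposition 4.7.** *If the instance has no solution, $(*)$ is valid for $\approx_{rb}$. If it has a solution, $(*)$ is not valid for trace equivalence.*

**Theorem 4.8.** *Let $\mathcal N$ be finite with at least eight names, and let $\equiv$ be a weak equivalence. The set of equations valid for $\equiv$ is not recursively enumerable. This holds already for equations with one variable and no relabelling. If $\equiv$ is decidable on processes, the set is $\Pi^0_1$-complete.*

**Corollary 4.9.** *Under the hypotheses on $\mathcal N$ and $\equiv$ in the first sentence of Theorem 4.8, no proof system with a decidable notion of proof derives exactly the valid CCS equations, even if it uses auxiliary operators and conditional rules. Nor can validity be characterized by any decidable comparison of finite symbolic representations computed from the terms.*

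In particular, no symbolic minimization algorithm can decide saturated bisimilarity for the weak system of Section 2.1.

The finiteness of $\mathcal N$ is used only to write the restriction in $X_i$. The theorem therefore also holds for infinitely many names when cofinite restrictions are allowed, as they are in [17]. The first half of Proposition 4.7 does not use the finiteness of the processes substituted for $x$. Thus $(*)$ remains valid for $\approx_{rb}$ when $x$ ranges over arbitrary transition systems.

## 5. Conclusions and related works

We have determined when the quantification over substitutions in finite CCS can be replaced by a symbolic game, leaving aside very small sets of names. For strong bisimilarity it always can, because silent steps cannot be restricted away. For weak bisimilarity it can when unused names are available. When a term can hide all names, no effective method is complete, for any weak equivalence.

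Several symbolic equivalences for open terms have been proposed, starting with [9] and including [20, 8, 6, 2]. They are sound in broad settings, and completeness is known for restricted classes of operators. Theorem 3.1 gives completeness for recursion-free CCS with communication, restriction and relabelling together. Theorem 4.8 shows that, in the weak case, some incompleteness is unavoidable.

The closest positive result is [1], where rooted branching bisimilarity receives a finite complete axiomatization once two auxiliary operators are added. By Corollary 4.9, adding restriction to that calculus rules out even a recursively enumerable one. We know of no earlier undecidability result for the equational theory of recursion-free CCS.

There is also a contrast with Petri nets. There the largest bisimulation that is a congruence is decidable [16], although the systems have infinitely many states. Here every process is a finite tree, and the quantification over environments alone causes undecidability.

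We have not settled the weak case over fewer than eight names. Nor have we settled whether the strong theory, now known to be decidable, has a finite basis with auxiliary operators.

## References

[1] L. Aceto, V. Castiglioni, A. Ingólfsdóttir, B. Luttik. On the axiomatisation of branching bisimulation congruence over CCS. CONCUR 2022.

[2] L. Aceto, M. Cimini, A. Ingólfsdóttir. Proving the validity of equations in GSOS languages using rule-matching bisimilarity. *Math. Struct. Comput. Sci.* 22, 2012.

[3] L. Aceto, W. Fokkink, A. Ingólfsdóttir, B. Luttik. Finite equational bases in process algebra: results and open questions. LNCS 3838, 2005.

[4] L. Aceto, W. Fokkink, A. Ingólfsdóttir, B. Luttik. A finite equational base for CCS with left merge and communication merge. *ACM Trans. Comput. Log.* 10, 2009.

[5] L. Aceto, A. Ingólfsdóttir, B. Luttik, P. van Tilburg. Finite equational bases for fragments of CCS with restriction and relabelling. IFIP TCS 2008.

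[6] P. Baldan, A. Bracciali, R. Bruni. A semantic framework for open processes. *Theor. Comput. Sci.* 389, 2007.

[7] F. Bonchi, U. Montanari. Symbolic and asynchronous semantics via normalized coalgebras. *Log. Methods Comput. Sci.* 7(2:7), 2011.

[8] R. Bruni, D. de Frutos-Escrig, N. Martí-Oliet, U. Montanari. Bisimilarity congruences for open terms and term graphs via tile logic. CONCUR 2000.

[9] R. de Simone. Higher-level synchronising devices in Meije-SCCS. *Theor. Comput. Sci.* 37, 1985.

[10] R. van Glabbeek, W. P. Weijland. Branching time and abstraction in bisimulation semantics. *J. ACM* 43, 1996.

[11] T. V. Griffiths. The unsolvability of the equivalence problem for Λ-free nondeterministic generalized machines. *J. ACM* 15, 1968.

[12] J. F. Groote. A new strategy for proving ω-completeness applied to process algebra. CONCUR 1990.

[13] M. Hennessy, H. Lin. Symbolic bisimulations. *Theor. Comput. Sci.* 138, 1995.

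[14] M. Hennessy, R. Milner. Algebraic laws for nondeterminism and concurrency. *J. ACM* 32, 1985.

[15] O. Ibarra, J. Karhumäki, A. Okhotin. On stateless multihead automata: hierarchies and the emptiness problem. *Theor. Comput. Sci.* 411, 2010.

[16] I. Lomazova, V. Bashkin, P. Jančar. Resource bisimilarity in Petri nets is decidable. *Fundam. Inform.* 186, 2022.

[17] R. Milner. *Communication and Concurrency*. Prentice Hall, 1989.

[18] F. Moller. *Axioms for Concurrency*. PhD thesis, University of Edinburgh, 1989.

[19] E. Post. A variant of a recursively unsolvable problem. *Bull. Amer. Math. Soc.* 52, 1946.

[20] A. Rensink. Bisimilarity of open terms. *Inf. Comput.* 156, 2000.

[21] D. Sangiorgi. A theory of bisimulation for the π-calculus. *Acta Inform.* 33, 1996.

## Appendix A. Proofs of Section 2

**Proof of Proposition 2.1.** A saturated bisimulation is preserved by substitutions of processes, and at the empty interface it is a bisimulation. So it relates only the two sides of valid equations.

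Conversely, validity is preserved by all substitutions. At the empty interface it is bisimilarity, and at the other interfaces there are no transitions. Hence it is a saturated bisimulation. ∎

A substitution $\rho$ *satisfies* $H$ if $\rho(x)\xrightarrow{\beta}\rho(x')$ for every hypothesis $x\xrightarrow{\beta}x'$ in $H$.

**Lemma A.1.**

1. *If $t\xrightarrow{H,\alpha}t'$ and $\rho$ satisfies $H$, then $t\rho\xrightarrow{\alpha}t'\rho$.*
2. *Let $t\rho\xrightarrow{\alpha}p$, and let $X$ be a finite set containing the variables of $t$. Then $t\xrightarrow{H,\alpha}t'$ for some $t'$ and some $H$ with distinct targets outside $X$. Moreover $p=t'\rho'$ for some $\rho'$ that satisfies $H$ and agrees with $\rho$ on $X$.*

*Proof.* Both parts are by induction on $t$. In (2), when $t$ is a variable, choose $x'\notin X$ and put $\rho'(x')=p$. For a communication, treat the two components in turn, adding the first target to $X$ before treating the second. ∎

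**Proof of Proposition 2.4.** Let $R$ be a (weak) symbolic bisimulation, let $tRu$, and let $t\rho\xrightarrow{\alpha}p$. Lemma A.1(2), with $X$ the variables of $t$ and $u$, gives a challenge $t\xrightarrow{H,\alpha}t'$ and a substitution $\rho'$ with $p=t'\rho'$.

Let $u'$ be the target of an answer. Applying Lemma A.1(1) to each step of the answer gives a (weak) $\alpha$-transition from $u\rho=u\rho'$ to $u'\rho'$. So the instances of the pairs in $R$ form a (weak) bisimulation. ∎

**Proof of Proposition 2.5.** Fix $t_0,u_0$, and define mentioned names and $Act_0$ as in Section 3. Terms reached from $t_0$ and $u_0$ use the same operators and are no larger. So only finitely many pairs arise, up to injective renaming of variables. Both symbolic bisimilarities are invariant under such renamings.

An unmentioned label passes through every operator unchanged, and it can communicate only with its complement. A symbolic transition therefore involves at most one unmentioned name. Exchanging that name with the spare name changes no term. Hence it suffices to consider challenges with actions in $Act_0$, and there are finitely many of these up to renaming.

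Each challenge has finitely many answers, since every step of an answer uses up a prefix or a hypothesis of the challenge.

Let $R_0$ contain all these pairs and their converses. Let $R_{j+1}$ contain those pairs for which every challenge, from either side, has an answer leading into $R_j$. This descending sequence is computable and stabilizes. Its limit is symbolic bisimilarity on the pairs considered. ∎

## Appendix B. Proofs of Section 3

We begin with two observations on forest pairs.

First, a node that is not a root occurs only under static operators. Indeed, when an occurrence moves, every sum above it is resolved, and no prefix is above it. Such occurrences are therefore never discarded or copied. Consequently, if $t$ reaches $t'$ using the multiset $H$ of edges, and $w$ is not a root, then

$$\mathrm{occ}_w(t')=\mathrm{occ}_w(t)+\mathrm{in}_H(w)-\mathrm{out}_H(w).\tag{1}$$

Here $\mathrm{in}_H(w)$ and $\mathrm{out}_H(w)$ count the edges of $H$ that enter and leave $w$.

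Second, a transition of $t\rho_i$ either comes from a symbolic transition of $t$ whose hypotheses are edges, or is the mark of one occurrence. This follows by induction on $t$. Marks are never blocked and never take part in a communication.

**Proof of Lemma 3.3(1).** The *norm* of a process is the length of a shortest run to a process without transitions. Strongly bisimilar processes have the same norm.

A state reachable from $t\rho_1$ or $u\rho_1$ is an instance of a term over nodes, in which some occurrences under static operators have been replaced by chains $\tau^i.\mathbf 0$. These chains are the remains of marks. If their total length is $\ell$, then

$$\ell\le\text{norm}\le\ell+c.\tag{2}$$

The lower bound holds because every chain must be exhausted, one step at a time.

For the upper bound, take a maximal run that uses no mark. Each step shortens a chain, uses up one of at most $s$ prefixes, or moves one of at most $s$ occurrences down the forest. So the run has length at most $\ell+s+s(n+1)=\ell+c$. It ends in a state without transitions, because a node that can perform its mark can also perform a $\tau$-edge.

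Now let $j=\mathrm{occ}_w(t)$, so that $j\le s$. By performing the marks of these occurrences, $t\rho_1$ reaches in $j$ steps a state whose chains have total length $jM_w$. The process $u\rho_1$ reaches a bisimilar state in $j$ steps.

Suppose that these steps include marks at nodes $w_1,\dots,w_{j'}$, where $j'\le j$, and put $M=\sum_i M_{w_i}$. The resulting chains have total length between $M-j$ and $M$. By (2), we get $|M-jM_w|\le c+s<B$.

Both numbers are multiples of $B$, so $M=jM_w$. Each is a sum of fewer than $B$ powers of $B$. By uniqueness of base-$B$ expansions, $j'=j$ and every $w_i$ is $w$.

Thus all $j$ steps are marks of $w$. Marks create no occurrence of $w$, so $\mathrm{occ}_w(u)\ge j$. The reverse inequality is symmetric. ∎

**Proof of Lemma 3.3(2).** We may assume that $w$ occurs in $t$ or $u$. The two terms have at most $s$ occurrences of nodes. So $w$ has a sibling $w'$, reached by an edge with the same label, such that no node in the subtree of $w'$ occurs in $t$ or $u$.

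Let $\mu_v(p)$ be the greatest number of occurrences of $o_v$ in a trace of $p$. We claim that

$$\mu_w(t\rho_2)=\mathrm{occ}_w(t)+\mu_{w'}(t\rho_2),\tag{3}$$

and likewise for $u$. Weakly bisimilar processes have the same traces, so the lemma follows from the claim.

In a run, each occurrence of a node performs $o_w$ at most once. Either it is one of the occurrences of $w$ present at the start, or it *arrives* at $w$ during the run.

Given a run, redirect every arrival at $w$ to $w'$, and every arrival at $w'$ to $w$. Mirror the later moves of those occurrences through the isomorphism between the two subtrees. Only the names of marks change, so the result is again a run.

No occurrence of $w'$ is present at the start. Hence the greatest number of marks $o_w$ that arriving occurrences can perform is $\mu_{w'}(t\rho_2)$. This proves $\le$ in (3).

For $\ge$, take a run attaining that number. Let each initial occurrence of $w$ perform its mark at the very start, instead of later or not at all. This is possible because these occurrences lie under static operators only, and because $Q_w$ keeps all the other transitions of $\rho_2(w)$. ∎

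**Proof of Theorem 3.1.** One direction is Proposition 2.4. For the other, suppose that $t_0=u_0$ is valid, and fix $n$. Let $(\rho,\equiv)$ be $(\rho_1,\sim)$ in part (1) and $(\rho_2,\approx)$ in part (2). Let $R_j$ be the relations from the proof of Proposition 2.5.

We prove the following by induction on $j\le n$.

> If $(t,u)$ is a forest pair whose nodes have depth at most $n-j$, and $t\rho\equiv u\rho$, then $(t,u)\in R_j$.

The case $j=0$ is trivial. For $j>0$, consider a challenge $t\xrightarrow{H,\alpha}t'$ with actions in $Act_0$. Challenges from $u$ are symmetric.

Each inner node has $s+2$ children for each action. So we can rename the fresh targets of $H$ to distinct children that do not occur in $t$ or $u$, in such a way that $H$ consists of edges. Then $t\rho\xrightarrow{\alpha}t'\rho$, and $u\rho$ has an answer leading to a process equivalent to $t'\rho$.

This answer uses no mark. In part (1), a mark would produce a norm of at least $B$, whereas $t'\rho$ has norm at most $c$ by (2). In part (2), marks are visible and differ from $\alpha$.

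The answer therefore comes from a (weak) symbolic transition from $u$ to some $u'$. It has action $\alpha$, its hypotheses form a multiset $H'$ of edges, and $t'\rho\equiv u'\rho$.

In part (1), the terms $t,u,t',u'$ contain no leaves. So in both parts, Lemma 3.3 shows that $t$ and $u$ have equal counts at every node that is not a root, and so do $t'$ and $u'$. By (1), every such node $w$ satisfies

$$\mathrm{in}_H(w)-\mathrm{out}_H(w)=\mathrm{in}_{H'}(w)-\mathrm{out}_{H'}(w).$$

Now $\mathrm{out}_H(w)$ is the sum of $\mathrm{in}_H$ over the children of $w$, and the same holds for $H'$. Induction from the leaves upwards gives $\mathrm{in}_H=\mathrm{in}_{H'}$. Each node has at most one incoming edge, so $H=H'$.

Thus $u'$ is a symbolic answer. The nodes of $t'$ and $u'$ have depth at most $n-j+1$, and the induction hypothesis gives $(t',u')\in R_{j-1}$.

Taking $j=n$, we get $(t_0,u_0)\in R_n$. Since $n$ was arbitrary and the sequence stabilizes, $t_0$ and $u_0$ are (weakly) symbolically bisimilar. ∎

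**Proof of Corollary 3.2.** Combine Theorem 3.1 with Proposition 2.5. When $\mathcal N$ is infinite, $t=u$ is valid for observational congruence iff $t+z=u+z$ is valid for $\approx$, where $z$ is a new variable. ∎

## Appendix C. Proofs of Section 4

**Proof of Lemma 4.2.** Every state reachable from $T_F(P,K)$ has the form $(P'\mid G')\backslash A$. All labels of $P'$ are restricted, so the only visible actions are those of $K$. We divide the states into three classes.

- A state is *started* if the test has read a whole sequence of $F$, so that $G'$ is a derivative of $K$.
- It is *hopeful* if it is not started but can reach a started state.
- It is *dead* otherwise.

Relate each started state to its component $G'$, each hopeful state to $\tau.\mathbf 0+\tau.K$, and each dead state to $\mathbf 0$. We check that the symmetric closure of this relation is a branching bisimulation.

In a started state the two components cannot communicate, since $ok\notin A$. A silent step of $P'$ needs no answer, and the steps of $G'$ correspond exactly on the two sides.

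A dead state has only $\tau$-transitions, and they lead to dead states.

A hopeful state also has only $\tau$-transitions. One that leads to a hopeful state needs no answer. One that leads to a dead state is answered by the summand $\tau.\mathbf 0$. One that leads to a started state has target $(P''\mid K)\backslash A$, and is answered by the summand $\tau.K$.

Conversely, a hopeful state answers $\tau.\mathbf 0$ by giving up, which its right component can always do. It answers $\tau.K$ by following a path to the first started state. All earlier states on that path are hopeful, as Definition 1.1 requires.

Finally, the initial state is hopeful iff $P$ has a trace in $F$. Otherwise it is dead. ∎

**Proof of Lemma 4.4.** *(1) implies (2).* The processes can communicate on all letters of $v$ except the last, and then perform $\mathsf e$ and $\bar{\mathsf e}$. Clearly $P$ has no trace in $I_W$, and $P'$ has none in $\bar I_W$.

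Suppose that $P\mid P'$ performs a sequence of type (F1), (F2) or (F3). The complemented sequences are treated symmetrically.

Letters come only from $P$, and co-letters only from $P'$. Until the first visible action, the two processes are at the same position of $v$. From then until the last visible action, $P$ is one or two positions ahead. By (W1), no communication takes place during this period.

In (F1) and (F2), the first co-letter must therefore be $\bar\alpha$, contrary to the side conditions. In (F3), the letters $u_1,\dots,u_m$ are consecutive in $v$, so they form a factor of $W$. Each case is a contradiction.

*(2) implies (1).* Call a sequence $w$ *common* if $w\in\mathrm{tr}(P)$ and $\bar w\in\mathrm{tr}(P')$. Call a trace of $P$ *close* if it is a common sequence followed by at most two labels. Both notions are closed under prefixes.

Any run of $P$ can be combined with any run of $P'$. In particular, the two processes can perform a common sequence silently, by communicating.

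**Claim.** *Every close trace $w$ of $P$ is a prefix of $W$.*

We use induction on $|w|$. If $|w|\le m$, the claim holds because $P$ has no trace in $I_W$.

Otherwise write $w=w_0\beta_1\beta_2\alpha$. By induction, $w_0\beta_1\beta_2$ is a prefix of $W$, so $\beta_1$ and $\beta_2$ are distinct letters. Since $w$ is close, both $w_0$ and $w_0\beta_1$ are common.

Suppose that $\alpha$ is a co-letter $\bar\gamma$. Communicating along $w_0\beta_1$ shows that $\beta_2\bar\gamma$ is a trace of $P\mid P'$, so (F1) forces $\gamma=\beta_2$. Communicating along $w_0$ shows that $\beta_1\beta_2\bar\gamma$ is a trace as well, so (F2) forces $\gamma=\beta_1$. This is impossible, and hence $\alpha$ is a letter.

Now write $w=w_1u_1\cdots u_m$. The sequence $w_1u_1\cdots u_{m-2}$ is common. After communicating along $w_1$, the process $P\mid P'$ can therefore perform

$$u_1u_2\bar u_1u_3\bar u_2\cdots u_{m-1}\bar u_{m-2}u_m .$$

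By (F3), $u_1\cdots u_m$ is a factor of $W$. By (W3), $w$ is a prefix of $W$. This proves the claim.

The faults are symmetric under complementation. So the same argument shows that, if $w$ is a common sequence followed by at most two labels and $\bar w\in\mathrm{tr}(P')$, then $w$ is a prefix of $W$.

Consider a run of $P\mid P'$ with trace $\mathsf e\bar{\mathsf e}$. Before the first visible action, the processes have communicated along some common sequence $w$. The letter $\mathsf e$ is not performed by $P'$, for then $w\bar{\mathsf e}$ would be a prefix of $W$.

Hence $v=w\mathsf e$ is a trace of $P$. By the claim and (W2), $v\in W$, and no trace of $P$ extends $v$. So $P$ performs no further label in this run, and the next label of $P'$ is $\bar{\mathsf e}$. Thus $v$ is common.

Suppose that some trace of $P$ is not a prefix of $v$, and let $w'\alpha$ be a shortest one. Then $w'$ is a prefix of $v$, so it is common. By the claim, $\alpha$ is a letter and $w'\neq v$.

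Let $\beta$ be the letter following $w'$ in $v$. Then $\alpha\ne\beta$, and $\alpha\bar\beta$ is a trace of $P\mid P'$. This contradicts (F1). So $P$ spells $v$, and by symmetry $P'$ spells $\bar v$. ∎

**Proof of Lemma 4.5.** The process $Z\backslash C$ has labels only in $D\cup\bar D$, and these are restricted. So every trace of the left component of $N_C$ is a prefix of $\pi_C(v)$. Every trace of the right component is a prefix of the complement of $\pi_C(w)$.

By (W2), in a run with trace $\mathsf e\bar{\mathsf e}$ both components perform their whole words. All their labels except the last are matched in communications. Hence $\pi_C(v)=\pi_C(w)$.

Conversely, under the hypothesis on $Z$, each copy of $Z$ can absorb the erased labels of its partner. The two components can then communicate along the common projection and finish with $\mathsf e\bar{\mathsf e}$. ∎

**Proof of Lemma 4.6.** The first statement follows from the restriction in $X_i$.

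For the second, put $U_5=\mathbf 0$ and $U_i=\overline{ok}.P_i+ok.U_{i+1}$ for $i\le 4$, and let $\rho(x)=U_0$. The process $X_i\rho$ is forced to make $i$ communications leading from $U_0$ to $U_i$, and then one leading to $P_i$. After that it behaves as $P_i$. ∎

**Proof of Proposition 4.7.** Fix a substitution, and omit it from the notation. By Lemmas 4.6 and 4.2, $S$ is an $ok$-process. It has a nonempty trace iff each of

$$X_0\mid X_1,\qquad X_2\mid X_3,\qquad N_1,\qquad N_2$$

has the trace $\mathsf e\bar{\mathsf e}$. There are three cases.

*Case 1: $S$ has no nonempty trace.* Then neither $E$ nor $\tau.\mathbf 0+\tau.S$ has one. Both are branching bisimilar to $\mathbf 0$, so the two sides of $(*)$ are related by $\approx_{rb}$.

*Case 2: $(X_0,X_1)$ is faulty for $W_g$, or $(X_2,X_3)$ is faulty for $W_h$.* By Lemma 4.2, each summand of $E$ is related by $\approx_{rb}$ to $\tau.\mathbf 0$ or to $\tau.(\tau.\mathbf 0+\tau.S)$. Both possibilities occur: the first summand is $\tau.\mathbf 0$, and one of the six tests succeeds. Removing repeated summands and applying (B), we get

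$$\tau.E\;\approx_{rb}\;\tau.\big(\tau.\mathbf 0+\tau.(\tau.\mathbf 0+\tau.S)\big)\;\approx_{rb}\;\tau.(\tau.\mathbf 0+\tau.S).$$

*Case 3: $S$ has a nonempty trace, and neither pair is faulty.* By Lemma 4.4, $X_0$ spells some $v\in W_g$ and $X_3$ spells $\bar w$ for some $w\in W_h$. By Lemma 4.5, $v$ and $w$ have the same projections on $C_1$ and on $C_2$. So the instance has a solution.

If the instance has no solution, Case 3 cannot occur for any substitution. Hence $(*)$ is valid for $\approx_{rb}$.

Conversely, suppose that it has a solution, and let $v\in W_g$ and $w\in W_h$ encode it. Use Lemma 4.6 to make $X_0,X_1,X_2,X_3$ spell $v,\bar v,w,\bar w$ respectively. Give $X_4$ all sequences over $A\cup\bar A$ of length at most $|v|+|w|$ as traces.

By Lemmas 4.4 and 4.5, neither pair is faulty and $S$ has the trace $ok$. All six tests in $E$ fail, so the left side of $(*)$ has no nonempty trace. The right side has the trace $ok$. ∎

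**Proof of Theorem 4.8.** The equation $(*)$ is computable from the instance. It has one variable and no relabelling. By Proposition 4.7, it is valid for $\equiv$ iff the instance has no solution. So validity is $\Pi^0_1$-hard, and in particular not recursively enumerable.

If $\equiv$ is decidable on processes, the invalid equations can be enumerated by searching through all substitutions. Validity is then in $\Pi^0_1$. ∎

**Proof of Corollary 4.9.** Either kind of characterization would make the set of valid equations recursively enumerable, contrary to Theorem 4.8. ∎
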